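\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[top=2.4cm,bottom=2.2cm,left=2.6cm,right=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{\bf A short proof that coherent rank is unbounded for\\
co-edge-regular graphs with four eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van Dam, Ge and Koolen proved that, whenever a finite plane of order $q$
exists, there are infinitely many co-edge-regular graphs with exactly four
distinct eigenvalues, smallest eigenvalue $-2q-1$, and at least $q+2$
different numbers of common neighbours of adjacent vertices. Such graphs have
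coherent rank at least $q+4$. We give a short and explicit proof. We conjugate
one layer of the $2$-clique extension of a Latin square graph by an orthogonal
matrix, and read off every common-neighbour count from the entries of that
matrix. No asymptotic existence theorem for designs and no estimates are needed.
\end{abstract}

\section{Introduction}

A connected regular graph with three distinct eigenvalues is strongly regular,
and the coherent algebra generated by its adjacency matrix has dimension three.
This dimension is called the coherent rank of the graph. With four eigenvalues
the situation is different, even for \emph{co-edge-regular} graphs, that is,
regular graphs in which all pairs of distinct non-adjacent vertices have equally
many common neighbours. Ge and Koolen~\cite{GK} found co-edge-regular graphs
with four eigenvalues in which the number of common neighbours of adjacent
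vertices takes three values. Van Dam, Ge and Koolen~\cite[Theorem~1.1]{DGK} then
showed that the number of values, and with it the coherent rank, can be
arbitrarily large. The case of two values has since been studied by O~\cite{O}.

We give a short proof of the theorem of van Dam, Ge and Koolen, in the following
explicit form.

\begin{thm}\label{thm:main}
Let $q\ge2$ be the order of an affine or projective plane. For every integer
$m\ge2$ there is a co-edge-regular graph on $2q^{2m}$ vertices that has exactly
four distinct eigenvalues, the smallest being $-2q-1$, and in which the number
of common neighbours of two adjacent vertices takes exactly $q+2$ values.
Its coherent rank is at least $q+4$.
\end{thm}

Letting $m$ vary gives infinitely many graphs for each such $q$, which is the
full statement of \cite[Theorem~1.1]{DGK}. Letting $q$ run through the primes
shows that the coherent rank is unbounded.

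The shape of the construction is due to \cite{DGK}, which builds on \cite{GK}:
take two copies of a geometry containing a plane, and in one copy rearrange a
triangular pattern of lines of that plane. In \cite{DGK} the geometry is
supplied by the asymptotic embedding theorems of \cite{BKLOT,DLL}, and the
spectrum is followed through a sequence of Wang--Qiu--Hu switchings~\cite{WQH}.
Co-edge-regularity is then proved by a case analysis, and the common-neighbour
counts are estimated and shown to be distinct when the lines are long enough.

Our proof rests on the observation that a single matrix controls all these
properties. The rearrangement of lines is carried out by an orthogonal matrix
$R$. Squaring the adjacency matrix shows that the graph is co-edge-regular, and
that the number of common neighbours of two adjacent vertices is a fixed affine
function of $0$, $1$ or an entry of $R$; see \eqref{eq:square}. So it suffices
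to find an $R$ with many different entries, which is a small problem about the
plane alone. For the ambient geometry we take a direct power of the plane.

Two of the ingredients are known. The direct product of nets goes back to
MacNeish~\cite{Mac}. The matrix $R$ is an instance of the design switching of
Ihringer and Simoens~\cite{IS}, who also point out its relation to
Wang--Qiu--Hu switching in the case of planes. We prove what we need about both.
Apart from linear algebra, we use without proof only the basic properties of
finite planes and the textbook parameters and spectrum of Latin square graphs.

Section~\ref{sec:preli} fixes notation, Section~\ref{sec:construction}
constructs the graphs, and Section~\ref{sec:properties} proves
Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} contains some remarks.

\section{Preliminaries}\label{sec:preli}

\subsection{Graphs and coherent rank}

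We write $A(G)$ for the adjacency matrix of a graph $G$, and $I$, $J$ and $\one$
for the identity matrix, the all-ones matrix and the all-ones column vector.
For adjacent vertices $v,w$, let $\lambda(v,w)$ be their number of common
neighbours. As in \cite{DGK}, the number of values taken by $\lambda$ is the
\emph{$\lambda$-level} of $G$. The \emph{coherent rank} $\operatorname{cr}(G)$
is the dimension of the smallest complex matrix algebra that contains $I$, $J$
and $A(G)$ and is closed under transposition and under the entrywise
product~$\circ$. The following standard observation is also used in \cite{DGK}.

\begin{lem}\label{lem:rank}
A non-complete graph $G$ of $\lambda$-level $t$ has
$\operatorname{cr}(G)\ge t+2$.
\end{lem}

\begin{proof}
Let $A=A(G)$. For each value of $\lambda$, choose a polynomial $p$ that is $1$
at this value and $0$ at the others. The matrix $A\circ p(A^2)$, with $p$
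applied entrywise, lies in the algebra and is the adjacency matrix of the edges
with this value. These $t$ matrices, $I$ and $J-I-A$ are non-zero and have
disjoint supports, so they are linearly independent.
\end{proof}

\subsection{Nets and Latin square graphs}

A \emph{net} of order $n$ and degree $q+1$ is a set of $n^2$ points with $q+1$
partitions, the \emph{parallel classes}, each into $n$ \emph{lines} of size $n$,
such that lines from different classes meet in exactly one point. An affine
plane of order $q$ is a net of order $q$ and degree $q+1$; in it, any two
distinct points lie on exactly one line. Deleting a line and its points from a
projective plane leaves an affine plane of the same order, so we need only
consider affine planes.

The \emph{Latin square graph} of a net has the points as its vertices, two of
them being adjacent when they lie on a common line.

\begin{lem}[{cf.\ \cite[Sections 10.2 and 10.4]{GR}}]\label{lem:latin}
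The Latin square graph of a net of order $n>q$ and degree $q+1$ is strongly
regular with parameters
\[
\bigl(n^2,\ k,\ n-2+q(q-1),\ q(q+1)\bigr),\qquad\text{where } k=(n-1)(q+1),
\]
and its spectrum is $\{[k]^1,[n-q-1]^{k},[-q-1]^{(n-1)(n-q)}\}$.
\end{lem}

For such a graph $G$ and $B=A(G)+I$, the parameters say that
\begin{equation}\label{eq:B}
B^2=(n-2q)B+q(n-q)I+q(q+1)J.
\end{equation}

\section{The construction}\label{sec:construction}

Fix an affine plane $\Pi$ of order $q\ge2$ with point set $P$, and number its
parallel classes $0,1,\dots,q$. Let $e_x$ and $\chi_\ell$ be the characteristic
vectors in $\mathbb R^P$ of a point $x$ and a line $\ell$.

\subsection{An orthogonal matrix with many different entries}

\begin{lem}\label{lem:R}
There is an orthogonal matrix $R$, indexed by $P$, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R\one=\one$, and $R$ permutes the vectors $\chi_\ell$;
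\item every entry of $R$ is of the form $j/q$ with $j\in\{-1,0,1,\dots,q\}$,
and each of $j=-1$ and $j=1,\dots,q-1$ occurs.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell_0=\{u_1,\dots,u_q\}$ be a line of class $0$. For $1\le c,a\le q$, let
$\ell_{c,a}$ be the line of class $c$ through $u_a$. Define a permutation $\pi$
of the lines as follows: it fixes all lines of class $0$, and on class $c\ge1$
it is the cycle
\[
(\ell_{c,1}\ \ \ell_{c,2}\ \cdots\ \ell_{c,c}),
\]
the other lines of that class being fixed. In particular, $\pi$ fixes all lines
of class $1$.

Since $\pi$ preserves each parallel class, we have
$|\pi(\ell)\cap\pi(\ell')|=|\ell\cap\ell'|$ for all lines $\ell,\ell'$. Thus the
families $(\chi_\ell)$ and $(\chi_{\pi(\ell)})$ have the same Gram matrix, so
there is an orthogonal matrix $R$ with $R\chi_\ell=\chi_{\pi(\ell)}$ for all
$\ell$. Summing over a parallel class gives $R\one=\one$. This proves (i).

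Applying $R$ to the identity $qe_x+\one=\sum_{\ell\ni x}\chi_\ell$ and taking
the coordinate at $y$ gives
\begin{equation}\label{eq:entries}
qR_{yx}+1=\#\{\ell: x\in\ell,\ y\in\pi(\ell)\}.
\end{equation}
The right-hand side is an integer between $0$ and $q+1$. It remains to show that
it takes the values $2,\dots,q$ and $0$.

For $x=y=u_a$ with $2\le a\le q$, it counts the lines through $u_a$ that are
fixed by $\pi$. These are $\ell_0,\ell_{1,a},\dots,\ell_{a-1,a}$, so the value
is $a$.

For $x=u_1$, the images of the lines through $x$ are $\ell_{1,1}$ and
$\ell_0,\ell_{2,2},\dots,\ell_{q,2}$. The first is disjoint from $\ell_{1,2}$,
and the others meet $\ell_{1,2}$ only in $u_2$. So the value is $0$ for every
$y\in\ell_{1,2}\setminus\{u_2\}$.
\end{proof}

\subsection{The twisted graph}

Let $m\ge2$ and $n=q^m$. On the point set $P^m$, let the lines of class $c$ be
the products of $m$ lines of $\Pi$ of class $c$. These products partition $P^m$
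into $n$ sets of size $n$, and two products from different classes meet in
exactly one point, because this holds in each coordinate. So we have a net of
order $n$ and degree $q+1$. Let $G$ be its Latin square graph, and put
$B=A(G)+I$.

Identify each $x\in P$ with $(x,\dots,x)\in P^m$. A vertex
$z=(z_1,\dots,z_m)\ne x$ is adjacent to $x$ exactly when some line of $\Pi$
contains all of $x,z_1,\dots,z_m$. Hence $P$ is a clique of $G$. If $z\notin P$,
then the $z_i$ are not all equal, so at most one line of $\Pi$ contains them
all. The neighbours of $z$ in $P$ therefore form a line of $\Pi$ or the empty
set. Listing the vertices of $P$ first, we get
\[
B=\begin{pmatrix}J&F\\F^\top&D\end{pmatrix},
\]
where every column of $F$ is zero or some $\chi_\ell$, and $D$ is a symmetric
$(0,1)$-matrix with ones on the diagonal.

With $R$ as in Lemma~\ref{lem:R}, put
\[
Q=\begin{pmatrix}R&0\\0&I\end{pmatrix},\qquad
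U=\begin{pmatrix}I\\Q\end{pmatrix},\qquad
M=UBU^\top=\begin{pmatrix}B&(QB)^\top\\QB&QBQ^\top\end{pmatrix}.
\]
By Lemma~\ref{lem:R}(i), $RJ=J=JR^\top$ and $RF$ is a $(0,1)$-matrix. Hence
\begin{equation}\label{eq:blocks}
QB=\begin{pmatrix}J&RF\\F^\top&D\end{pmatrix}
\qquad\text{and}\qquad
QBQ^\top=\begin{pmatrix}J&RF\\(RF)^\top&D\end{pmatrix}
\end{equation}
are $(0,1)$-matrices with ones on the diagonal. The same is then true of the
symmetric matrix $M$.

\begin{de}
The \emph{twisted graph} $\Gamma=\Gamma(\Pi,m)$ is the graph with adjacency
matrix $M-I$. Its vertex set consists of two copies of $P^m$, called
\emph{layers}.
\end{de}

In combinatorial terms, we start from the $2$-clique extension of $G$, whose
adjacency matrix is $J_2\otimes B-I$. Each vertex outside the two copies of $P$
that is joined to a line $\ell$ in the second copy of $P$ is joined to
$\pi(\ell)$ instead.

\section{Properties of the twisted graph}\label{sec:properties}

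Since $Q$ is orthogonal and fixes $\one$, we have
\begin{equation}\label{eq:U}
U^\top U=2I,\qquad U\one=\one,\qquad U^\top\one=2\cdot\one.
\end{equation}

\subsection{The spectrum}

\begin{pro}\label{pro:spectrum}
The graph $\Gamma$ is regular of valency $2k+1$, where $k=(n-1)(q+1)$, and
\[
\Spec(\Gamma)=\{[2k+1]^1,\ [2n-2q-1]^{k},\ [-1]^{n^2},\ [-2q-1]^{(n-1)(n-q)}\}.
\]
\end{pro}

\begin{proof}
By \eqref{eq:U}, $M\one=UBU^\top\one=2(k+1)\one$. The spectrum of $M=U(BU^\top)$
is that of $(BU^\top)U=2B$ together with $n^2$ zeros. Now apply
Lemma~\ref{lem:latin}.
\end{proof}

\subsection{Common-neighbour counts}

\begin{pro}\label{pro:counts}
Any two distinct non-adjacent vertices of $\Gamma$ have $2q(q+1)$ common
neighbours. The values of $\lambda$ on the edges of $\Gamma$ are exactly
\[
2n+2q(q-1)-2+2j(n-q),\qquad j=-1,0,1,\dots,q.
\]
\end{pro}

\begin{proof}
By \eqref{eq:U}, $M^2=2UB^2U^\top$ and $UJU^\top=J$. So \eqref{eq:B} gives
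\begin{equation}\label{eq:square}
M^2=2(n-2q)M+2q(n-q)E+2q(q+1)J,\qquad\text{where}\quad
E=UU^\top=\begin{pmatrix}I&Q^\top\\Q&I\end{pmatrix}.
\end{equation}
Let $v\ne w$ be vertices of $\Gamma$. By the definition of $Q$, there are three
possibilities.
\begin{enumerate}[label=(\alph*)]
\item The vertices $v$ and $w$ lie in different copies of $P$. Then $E_{vw}$ is
an entry of $R$, and every entry of $R$ arises in this way.
\item They are the two copies of one vertex outside $P$. Then $E_{vw}=1$.
\item Neither (a) nor (b) holds. Then $E_{vw}=0$.
\end{enumerate}
The form of $QB$ in \eqref{eq:blocks} shows that all pairs of types (a) and (b)
are edges.

If $v$ and $w$ are non-adjacent, we therefore have $M_{vw}=E_{vw}=0$, and their
number of common neighbours is $(M^2)_{vw}=2q(q+1)$.

If $v$ and $w$ are adjacent, then \eqref{eq:square} gives
\[
\lambda(v,w)=(M^2)_{vw}-2=2n+2q(q-1)-2+2(n-q)\cdot qE_{vw}.
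\]
By Lemma~\ref{lem:R}(ii), $qE_{vw}$ always lies in $\{-1,0,\dots,q\}$, and it
takes the values $-1$ and $1,\dots,q-1$ on edges of type (a). It takes the value
$q$ on edges of type (b), and the value $0$ on edges inside a layer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph $\Gamma$ has $2q^{2m}$ vertices, and $n=q^m>q$. By
Proposition~\ref{pro:spectrum}, it is regular and has the four distinct
eigenvalues
\[
2k+1>2n-2q-1>-1>-2q-1.
\]
In particular, it is not complete. By Proposition~\ref{pro:counts}, it is
co-edge-regular, of diameter two, and of $\lambda$-level exactly $q+2$.
Lemma~\ref{lem:rank} now gives $\operatorname{cr}(\Gamma)\ge q+4$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The smallest case is $q=m=2$. It gives a $19$-regular graph on $32$ vertices
with spectrum $\{[19]^1,[3]^9,[-1]^{16},[-5]^6\}$, in which non-adjacent
vertices have $12$ common neighbours and adjacent vertices have $6$, $10$, $14$
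or $18$.

The direct power is only a convenience. Take any net of order $n>q$ and degree
$q+1$ that contains $\Pi$, in the sense that each line of $\Pi$ is the
intersection of $P$ with a line of the net. The $q+1$ lines of $\Pi$ through a
point of $P$ account for all lines of the net through that point, so every line
of the net meets $P$ in a line of $\Pi$ or not at all. Two lines through a point
$z\notin P$ have no other common point, so the neighbours of $z$ in $P$ form a
union of parallel lines of $\Pi$. Hence $RF$ is again a $(0,1)$-matrix, and the
rest of the proof is unchanged. In particular, the argument applies to all the
nets used in \cite{DGK}, and it needs no lower bound on $n$ other than $n>q$.

A second family, based on Steiner graphs, is also constructed in \cite{DGK}. It
is not needed for Theorem~\ref{thm:main}, and we have not treated it. We also
leave aside the two questions raised there, on the exact coherent rank of the
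twisted graphs and on unbounded coherent rank with fixed smallest eigenvalue.

\end{document}
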